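\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bU}{\mathbf{U}}

\title{Bi-invariant matrix coefficients and linearity of amalgams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the amalgam of three or more copies of an arbitrary linear group along a subgroup is linear. We show that the double of any discrete matrix group along its intersection with a reductive subgroup is linear whenever that intersection is cocompact. We also classify the linear doubles of polycyclic groups, and of complex hyperbolic lattices along totally real sublattices. This gives residually finite nonlinear doubles of lattices to which superrigidity does not apply.
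\end{abstract}

\maketitle

\section{Introduction}

A group is {\em linear in characteristic} $p\geq 0$ if it embeds in $\GL_n(K)$ for some $n$ and some field $K$ of characteristic $p$, and is {\em linear} if this holds for some $p$. The {\em double} and the {\em triple} of a group $\Gamma$ along a subgroup $\Lambda$ are the amalgams $\Gamma\ast_\Lambda\Gamma$ and $\Gamma\ast_\Lambda\Gamma\ast_\Lambda\Gamma$. This paper asks which property of the pair $(\Gamma,\Lambda)$ makes these groups linear.

The subject goes back to Nisnevich \cite{Nis}, Wehrfritz \cite{Weh} and Shalen \cite{Sha}. If the double is linear, then $\Lambda$ is the equalizer of two representations of $\Gamma$, so $\Lambda$ is cut out by polynomial equations in some representation. Examples of Wehrfritz \cite{Weh} and Dru\c{t}u--Sapir \cite{DS} show that this condition is not sufficient. Douba and Tsouvalas \cite[Thm.~1.1]{DT} found many more such examples among lattices, using superrigidity and earlier work of Tholozan--Tsouvalas \cite{TT}. They also gave a sufficient condition, namely that membership in $\Lambda$ can be read off from the top-left matrix entry \cite[Thm.~2.1]{DT}. Our first result says that their condition is necessary as soon as one amalgamates three copies.

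\begin{theorem}\label{criterion}
Let $\Gamma$ be a group that is linear in characteristic $p\geq0$, and let $\Lambda<\Gamma$. The following are equivalent.
\begin{enumerate}
\item\label{c1} There is an embedding $\Gamma<\GL_n(K)$, with $K$ a field of characteristic $p$, such that $\Lambda<\{1\}\times\GL_{n-1}(K)$ and no element of $\Gamma\smallsetminus\Lambda$ has top-left entry $1$.
\item\label{c2} The triple $\Gamma\ast_\Lambda\Gamma\ast_\Lambda\Gamma$ is linear in characteristic $p$.
\item\label{c3} The HNN extension $\Gamma\ast_\Lambda(\Lambda\times\Z)$ is linear in characteristic $p$.
\item\label{c4} The group $\Gamma\ast_\Lambda(\Lambda\times B)$ is linear in characteristic $p$ whenever $B$ is.
\end{enumerate}
These conditions imply that the amalgam along $\Lambda$ of any finite or countable number of copies of $\Gamma$ is linear.
\end{theorem}

No finite generation is assumed. Condition (\ref{c1}) says that $\Lambda$ is cut out by polynomial equations that are invariant under left and right multiplication by $\Lambda$. Linearity thus becomes a question of invariant theory. The positive results of \cite{DT} on sublattices rely on a compact form of the subgroup, on a symmetry fixing the subgroup, or on virtual specialness. The next theorem needs none of these.

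\begin{theorem}\label{discrete}
Let $k_1,\ldots,k_r$ be local fields of characteristic $0$, and let $\bH_j$ be a reductive $k_j$-subgroup of $\GL_n$. Set $\mathsf G=\prod_j\GL_n(k_j)$ and $\mathsf H=\prod_j\bH_j(k_j)$. Let $\Gamma_1,\Gamma_2<\mathsf G$ be discrete subgroups having the same intersection $\Lambda$ with $\mathsf H$. If $\Lambda$ is cocompact in $\mathsf H$, then $\Gamma_1\ast_\Lambda\Gamma_2$ embeds in $\GL_m(\R)$, where $m$ depends only on $\mathsf G$ and $\mathsf H$.
\end{theorem}

The groups $\Gamma_i$ need not be arithmetic, of finite covolume, or finitely generated. Here and below, reductive groups may be disconnected. The same method shows that the double of $\GL_n(k)$ along $\bH(k)$ is linear for every anisotropic reductive group $\bH$ over a field $k$ of characteristic $0$ (Theorem~\ref{anisotropic}). This answers the question raised after \cite[Thm.~1.6]{DT}.

Over $\R$, discreteness and cocompactness can be replaced by a single geometric condition. Let $X$ be a symmetric space of noncompact type, and view $\Isom(X)$ as a matrix group by means of the adjoint representation. Call a complete totally geodesic submanifold $Y\subset X$ {\em algebraic} if its stabilizer has the same Lie algebra as its Zariski closure. This holds if $Y$ has no Euclidean factor, if $Y$ is a maximal flat, or if $Y$ is the fixed set of an isometric involution; see Section~\ref{geodesic}. In particular, it always holds when $X$ has rank one.

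\begin{theorem}\label{asymptotic}
Let $Y\subset X$ be algebraic, let $\Gamma<\Isom(X)$ be any subgroup, and let $\Lambda$ be the stabilizer of $Y$ in $\Gamma$. Suppose that every $\Gamma$-translate of $Y$ at distance zero from $Y$ meets $Y$. Then $\Gamma\ast_\Lambda\Gamma$ embeds in $\GL_m(\R)$, where $m$ depends only on $X$ and $Y$. The hypothesis on translates holds if $\Gamma$ is discrete and $\Lambda\backslash Y$ is compact.
\end{theorem}

For discrete $\Gamma$ and compact $\Lambda\backslash Y$, linearity was known when $Y$ is the fixed set of an involution \cite[Thm.~1.7]{DT}, and when $Y$ is a geodesic in rank one \cite[Thm.~1]{DT2}. Some assumption on $Y$ is needed, since the double of an irreducible higher-rank lattice along a generic closed geodesic is not linear \cite{TT}.

The nonlinearity theorem \cite[Thm.~1.1]{DT} excludes $\mathsf O(n,1)$ and $\mathsf U(n,1)$, for which superrigidity is unavailable. It is shown in \cite[\S5]{DT} that the conclusion can fail in $\mathsf O(n,1)$. In $\mathsf U(n,1)$, the conclusion turns out to hold for totally real sublattices of every lattice, arithmetic or not.

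\begin{theorem}\label{complex}
Let $\Gamma$ be a lattice in the isometry group of complex hyperbolic $n$-space, $n\geq2$. Let $Y$ be a totally real totally geodesic subspace of dimension at least $2$ whose stabilizer $\Lambda<\Gamma$ acts on $Y$ with finite covolume. Then $\Gamma\ast_\Lambda\Gamma$ is residually finite, and is linear if and only if $\Lambda\backslash Y$ is compact.
\end{theorem}

The obstruction lies in a single cusp. We obtain it from the following classification, in which linearity of the double alone suffices for the converse.

\begin{theorem}\label{polycyclic}
Let $\Gamma$ be virtually polycyclic and let $\Lambda<\Gamma$. The following are equivalent.
\begin{enumerate}
\item\label{p1} The double $\Gamma\ast_\Lambda\Gamma$ is linear.
\item\label{p2} The conditions of Theorem~\ref{criterion} hold with $p=0$.
\item\label{p3} There are a finite-index subgroup $\Gamma'<\Gamma$, a homomorphism $\varphi:\Gamma'\to\GL_m(\Z)$ and an algebraic torus $\mathbf T<\GL_m(\C)$ such that $\Lambda$ is commensurable with $\varphi^{-1}(\mathbf T)$.
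\end{enumerate}
\end{theorem}

For example, if $\Gamma=\Z^2\rtimes_A\Z$ with $A$ hyperbolic, then the double along the factor $\Z$ is linear, while the double along an infinite cyclic subgroup of $\Z^2$ is not.

Our results stop short of a complete answer in two respects. We do not know whether the triple in Theorem~\ref{criterion} can be replaced by the double for every $\Gamma$. We also do not decide the analogue of Theorem~\ref{complex} for complex subspaces with noncompact quotient.

\subsection*{Organization of the paper}
Theorem~\ref{criterion} is proved in Section~\ref{detection}. Section~\ref{reductive} brings in invariant theory and contains the proof of Theorem~\ref{discrete}, and Section~\ref{geodesic} contains that of Theorem~\ref{asymptotic}. The two classification results, Theorems~\ref{polycyclic} and~\ref{complex}, are proved in Section~\ref{nonlinear}.

\section{Amalgamating along zero sets of matrix coefficients}\label{detection}

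Throughout this section, all fields have a fixed characteristic $p\geq0$. Any two such fields embed in a common one, and we enlarge fields without comment.

A {\em matrix coefficient} of a group $\Gamma$ over a field $K$ is a function $\gamma\mapsto\varepsilon(\gamma v)$, where $V$ is a finite-dimensional representation of $\Gamma$ over $K$, $v\in V$ and $\varepsilon\in V^*$. Matrix coefficients form a $K$-algebra that is stable under left and right translation. For any representation $\rho$, this algebra contains all polynomials in the entries of $\rho(\gamma)$ and $\rho(\gamma)^{-1}$. A function $f$ on $\Gamma$ is {\em $\Lambda$-bi-invariant} if $f(\lambda\gamma\lambda')=f(\gamma)$ for all $\lambda,\lambda'\in\Lambda$ and $\gamma\in\Gamma$.

We say that $\Lambda$ is {\em detected} in $\Gamma$ if $\Lambda$ is the zero set of a $\Lambda$-bi-invariant matrix coefficient. It is enough that $\Lambda$ be the common zero set of finitely many such coefficients $f_i$, since we may then take $\sum s_if_i$ with the $s_i$ indeterminates.

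\begin{lemma}\label{vectors}
Let $H<G$ be groups and let $f$ be an $H$-bi-invariant matrix coefficient of $G$ over $K$. Then $f(g)=\varepsilon(gv)$ for some finite-dimensional representation $V$ of $G$ over $K$ and some $H$-fixed $v\in V$ and $\varepsilon\in V^*$. If $G$ is linear over $K$, then $V$ can be chosen faithful.
\end{lemma}

\begin{proof}
Let $V$ be the span of the right translates of $f$, on which $G$ acts by $(g\phi)(x)=\phi(xg)$. This space is finite-dimensional. Let $v=f$ and $\varepsilon(\phi)=\phi(1)$. Then $v$ is fixed by $H$ because $f$ is right $H$-invariant, and $\varepsilon$ is fixed by $H$ because every function in $V$ is left $H$-invariant. For the last statement, add a faithful summand on which $\varepsilon$ vanishes.
\end{proof}

The next proposition is a restatement of \cite[Thm.~2.1(1)]{DT}. We include a proof by the leading-coefficient method of \cite{Nis,Sha}. The same transvection is used in \cite[Lem.~2]{Wise}.

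\begin{proposition}\label{pingpong}
Let $\Gamma_1,\Gamma_2<\GL(V)$, where $V$ is a finite-dimensional vector space over $K$, and let $\Lambda<\Gamma_1\cap\Gamma_2$. Suppose that $\Lambda$ fixes $v\in V$ and $\varepsilon\in V^*$, that $\varepsilon(v)=0$, and that $\varepsilon(\gamma v)\neq0$ for all $\gamma\in(\Gamma_1\cup\Gamma_2)\smallsetminus\Lambda$. Then $\Gamma_1\ast_\Lambda\Gamma_2$ embeds in $\GL(V\otimes K[t])$.
\end{proposition}

\begin{proof}
Let $E$ be the endomorphism $w\mapsto\varepsilon(w)v$. It commutes with $\Lambda$ and satisfies $E\gamma E=\varepsilon(\gamma v)E$. In particular $E^2=0$, so $u=I+tE$ has inverse $I-tE$. Define a representation of the amalgam by $\gamma\mapsto\gamma$ on $\Gamma_1$ and $\gamma\mapsto u\gamma u^{-1}$ on $\Gamma_2$. It is faithful on each factor.

An element that is not conjugate into a factor is conjugate to a product $\gamma_1\cdots\gamma_{2r}$ with $r\geq1$, where $\gamma_i$ lies in $\Gamma_1\smallsetminus\Lambda$ for odd $i$ and in $\Gamma_2\smallsetminus\Lambda$ for even $i$. The coefficient of $t^{2r}$ in the image of this product is
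\[
(-1)^r\gamma_1E\gamma_2E\cdots\gamma_{2r}E=(-1)^r\Big(\prod_{i=2}^{2r}\varepsilon(\gamma_iv)\Big)\gamma_1E\neq0.
\]
Hence the image is not the identity.
\end{proof}

We now prove the converse.

\begin{proposition}\label{converse}
Let $B$ be a cyclic group of order at least $3$, possibly infinite. If $\Gamma\ast_\Lambda(\Lambda\times B)$ is linear in characteristic $p$, then $\Lambda$ is detected in $\Gamma$.
\end{proposition}

\begin{proof}
View the amalgam inside $\GL_n(K)$, with $K$ algebraically closed. Let $b$ generate $B$, and put $b_\gamma=\gamma b\gamma^{-1}$ for $\gamma\in\Gamma$. Let $\mathcal W$ be the set of monomials of length less than $n^2$ in two noncommuting variables, including the empty one. The unital algebra $R_\gamma$ generated by $b$ and $b_\gamma$ is spanned by the matrices $w(b,b_\gamma)$ with $w\in\mathcal W$. Indeed, the span of the monomials of length at most $\ell$ grows strictly with $\ell$ until it equals $R_\gamma$.

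Introduce indeterminates $s_w$ for $w\in\mathcal W$, and set
\[
c_\gamma=bb_\gamma-b_\gamma b,\qquad
f(\gamma)=\det\Big(I-c_\gamma\sum_{w\in\mathcal W}s_w\,w(b,b_\gamma)\Big)-1.
\]
Then $f$ is a matrix coefficient of $\Gamma$ over $K(s_w:w\in\mathcal W)$. Since $\Lambda$ commutes with $b$, replacing $\gamma$ by $\lambda\gamma\lambda'$ conjugates the pair $(b,b_\gamma)$ by $\lambda$. Thus $f$ is $\Lambda$-bi-invariant. It vanishes on $\Lambda$, where $c_\gamma=0$.

Suppose that $f(\gamma)=0$. Specializing the $s_w$ shows that $I-c_\gamma r$ is invertible for every $r\in R_\gamma$, and its inverse lies in $R_\gamma$ by the Cayley--Hamilton theorem. So $c_\gamma$ belongs to the Jacobson radical $J$ of $R_\gamma$, and $R_\gamma/J$ is commutative. As $J$ is nilpotent, the group of units of $R_\gamma$ is solvable. Hence so is $\langle b,b_\gamma\rangle$.

If $\gamma\notin\Lambda$, however, the normal form theorem for amalgams gives $\langle b,b_\gamma\rangle\cong B\ast B$, which contains a nonabelian free group. Therefore $\gamma\in\Lambda$.
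\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
We show that each condition is equivalent to $\Lambda$ being detected in $\Gamma$.

Under (\ref{c1}), the function $\gamma\mapsto\gamma_{11}-1$ detects $\Lambda$. Conversely, if $f$ detects $\Lambda$, apply Lemma~\ref{vectors} to $1+f$, with $V$ faithful. Then $\varepsilon(v)=1$, and $v$ followed by a basis of $\ker\varepsilon$ is a basis of $V$ in which (\ref{c1}) holds.

Suppose that $f$ detects $\Lambda$, and let $B<\GL_m(K)$. Then $\Lambda\times\{1\}$ is detected in $\Gamma\times B$, being the set of pairs $(\gamma,b)$ at which $f(\gamma)$ and all entries of $b-I$ vanish. Apply Lemma~\ref{vectors} to $\Gamma\times B$, and then Proposition~\ref{pingpong} to the subgroups $\Gamma\times\{1\}$ and $\Lambda\times B$. This gives (\ref{c4}).

The kernel of the retraction $\Gamma\ast_\Lambda(\Lambda\times B)\to B$ is the amalgam along $\Lambda$ of the copies $b\Gamma b^{-1}$, $b\in B$. Since cyclic groups are linear in every characteristic, (\ref{c4}) implies (\ref{c2}), (\ref{c3}) and the final assertion of the theorem.

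By Proposition~\ref{converse}, (\ref{c3}) implies that $\Lambda$ is detected. So does (\ref{c2}), because the triple has index $3$ in $\Gamma\ast_\Lambda(\Lambda\times\Z/3\Z)$, and inducing a faithful representation of the triple gives a faithful representation of the latter group.
\end{proof}

\begin{remark}
The double corresponds to $B=\Z/2\Z$. In that case $B\ast B$ is solvable, and the proof of Proposition~\ref{converse} does not apply.
\end{remark}

Recall that a subgroup is {\em separable} if it is an intersection of finite-index subgroups.

\begin{lemma}\label{commensurable}
Let $\Delta$ be detected in a finite-index subgroup $\Gamma'$ of $\Gamma$. Then every separable subgroup $\Lambda<\Gamma$ commensurable with $\Delta$ is detected in $\Gamma$.
\end{lemma}

\begin{proof}
Conjugates and finite intersections of detected subgroups are detected. Finite-index subgroups are detected by the indicator functions of their complements, which are matrix coefficients of permutation representations. The extension by zero of a matrix coefficient of $\Gamma'$ is a matrix coefficient of an induced representation. Combining such an extension with the indicator function of $\Gamma\smallsetminus\Gamma'$, we see that $\Delta$ is detected in $\Gamma$.

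By separability, there is a finite-index subgroup $\Gamma_1<\Gamma$ with $\Gamma_1\cap\Delta=\Lambda\cap\Delta$. So $\Lambda\cap\Delta$ is detected. The intersection $\Lambda_0$ of its finitely many $\Lambda$-conjugates is then detected as well, say by $f$. Since $\Lambda_0$ is normal of finite index in $\Lambda$, the function
\[
\gamma\longmapsto\prod_{\lambda,\lambda'\in\Lambda/\Lambda_0}f(\lambda\gamma\lambda')
\]
is a well-defined $\Lambda$-bi-invariant matrix coefficient. Its zero set is $\Lambda$.
\end{proof}

\section{Doubling along intersections with reductive subgroups}\label{reductive}

From now on, detection refers to characteristic $0$. We use two facts about an action of a reductive group $\mathbf L$ on an affine variety $\mathbf X$, all defined over a field $k$ of characteristic $0$.
\begin{itemize}
\item The algebra $k[\mathbf X]^{\mathbf L}$ is finitely generated, and two points at which all invariants agree have orbit closures that meet \cite[Ch.~1, \S2]{GIT}.
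\item Suppose that $\mathbf L$ is connected, that $x\in\mathbf X(k)$, and that the Zariski closure of the orbit of $x$ meets a closed invariant $k$-subvariety $\mathbf S$. Then $\lim_{t\to0}\nu(t)x$ exists and lies in $\mathbf S$ for some cocharacter $\nu$ of $\mathbf L$ defined over $k$. This is Kempf's theorem \cite[\S4]{Kempf}; the case $k=\R$ is due to Birkes \cite{Birkes}.
\end{itemize}

\begin{proposition}\label{nullcone}
Let $\bH$ be a reductive $k$-subgroup of $\GL_n$. There is a finite set $\mathcal F\subset k[\GL_n]$ of $\bH$-bi-invariant functions vanishing on $\bH$ such that, for every common zero $g\in\GL_n(k)$ of $\mathcal F$,
\begin{enumerate}
\item\label{n1} the Zariski closure of $\bH g\bH$ meets $\bH$; and
\item\label{n2} there are $k$-cocharacters $\mu,\mu'$ of $\bH$ such that $\lim_{t\to0}\mu(t)g\mu'(t)$ exists and lies in $\bH(k)$.
\end{enumerate}
\end{proposition}

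\begin{proof}
Let $\bH\times\bH$ act on $\GL_n$ by $(h,h')g=hgh'^{-1}$. Let $\mathcal F$ be a finite generating set for the invariants. After subtracting constants, we may assume that its members vanish at $I$, and hence on $\bH$. At a common zero $g$, every invariant takes the same value as at $I$. The orbit of $I$ is the closed set $\bH$, so (\ref{n1}) holds.

The orbit of $g$ is a finite union of $(\bH\times\bH)$-translates of its orbit under the identity component. Since $\bH$ is invariant, the closure of this smaller orbit also meets $\bH$. Kempf's theorem now gives (\ref{n2}).
\end{proof}

The following proof uses the compactness argument familiar from Godement's criterion; compare \cite{MT}.

\begin{proof}[Proof of Theorem~\ref{discrete}]
Let $\mathcal F_j$ be the set given by Proposition~\ref{nullcone} for $\bH_j$, and embed each $k_j$ in $\C$ as an abstract field. The members of the $\mathcal F_j$ become complex matrix coefficients of $\mathsf G$. Let $f$ be their linear combination with indeterminate coefficients. Then $f$ is $\mathsf H$-bi-invariant and vanishes on $\mathsf H$.

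Suppose that $\gamma\in\Gamma_i$ and $f(\gamma)=0$. Applying Proposition~\ref{nullcone}(\ref{n2}) in each factor, we find sequences $h_\ell,h'_\ell\in\mathsf H$ such that $h_\ell\gamma h'_\ell$ converges in $\mathsf G$ to an element of $\mathsf H$. By cocompactness, we can write $h_\ell=c_\ell\lambda_\ell$ and $h'_\ell=\lambda'_\ell c'_\ell$, where $\lambda_\ell,\lambda'_\ell\in\Lambda$ and $c_\ell,c'_\ell$ lie in a fixed compact subset of $\mathsf H$. Along a subsequence,
\[
\lambda_\ell\gamma\lambda'_\ell=c_\ell^{-1}(h_\ell\gamma h'_\ell)(c'_\ell)^{-1}
\]
converges to an element of $\mathsf H$. This subsequence lies in the discrete group $\Gamma_i$, so it is eventually constant. Thus $\lambda_\ell\gamma\lambda'_\ell\in\Gamma_i\cap\mathsf H=\Lambda$ for some $\ell$, and $\gamma\in\Lambda$.

Now apply Lemma~\ref{vectors} to $\mathsf H<\mathsf G$ and $f$, and then Proposition~\ref{pingpong}. We obtain a faithful representation of $\Gamma_1\ast_\Lambda\Gamma_2$ whose dimension depends only on $\mathsf G$ and $\mathsf H$. It is defined over a finitely generated extension of $\C$. That field embeds in $\C$, and restriction of scalars gives a real representation.
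\end{proof}

A reductive $k$-group is {\em anisotropic} if it has no nontrivial $k$-cocharacter.

\begin{theorem}\label{anisotropic}
Let $k$ be a field of characteristic $0$ and let $\bH<\GL_n$ be an anisotropic reductive $k$-subgroup. Then $\bH(k)$ is detected in $\GL_n(k)$. In particular, $\GL_n(k)\ast_{\bH(k)}\GL_n(k)$ is linear.
\end{theorem}

\begin{proof}
The cocharacters in Proposition~\ref{nullcone}(\ref{n2}) are trivial, so the common zero set of $\mathcal F$ in $\GL_n(k)$ is $\bH(k)$. The double is linear by Lemma~\ref{vectors} and Proposition~\ref{pingpong}.
\end{proof}

\begin{example}
Let $\bH<\bG$ be linear algebraic groups over a number field $k$, with $\bH$ reductive and $k$-anisotropic, and let $S$ be a nonempty finite set of places. Let $\Gamma<\prod_{v\in S}\bG(k_v)$ be commensurable with $\bG(\mathcal O_{k,S})$. Let $\Lambda$ be a finite-index subgroup of $\Gamma\cap\prod_{v\in S}\bH(k_v)$ that is separable in $\Gamma$. By Theorem~\ref{anisotropic}, the group $\Gamma\cap\bH(k)$ is detected in the finite-index subgroup $\Gamma\cap\bG(k)$. So $\Lambda$ is detected in $\Gamma$ by Lemma~\ref{commensurable}. The double is then a countable group that is linear in characteristic $0$, and hence over $\R$. Thus \cite[Thm.~1.6]{DT} holds with anisotropy over $k$ in place of anisotropy at an archimedean place.
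\end{example}

\section{Doubling along totally geodesic submanifolds}\label{geodesic}

Let $\mathsf G=\Isom(X)$, viewed as a closed subgroup of $\GL(\mathfrak g)$, and let $\mathsf H<\mathsf G$ be the stabilizer of $Y$. Fix $o\in Y$, with stabilizer $\mathsf K<\mathsf G$ and Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$. Write $Y=\exp(\mathfrak q)o$ with $\mathfrak q\subset\mathfrak p$. In a suitable basis of $\mathfrak g$, the group $\mathsf K$ consists of the orthogonal matrices in $\mathsf G$, and $\mathfrak p$ acts by symmetric matrices. We have $\mathsf H=(\mathsf H\cap\mathsf K)\exp(\mathfrak q)$, so $\mathsf H$ is stable under transposition. Its Zariski closure $\bH$ is therefore also stable under transposition, and is reductive.

A sum of algebraic subalgebras that is itself a subalgebra is algebraic. Derived subalgebras and Lie algebras of compact groups are algebraic. If $Y$ has no Euclidean factor, then $\mathfrak q\subset[\mathfrak h,\mathfrak h]$, and if $Y$ is a maximal flat, then $\mathfrak q$ is the Lie algebra of a split torus. So $Y$ is algebraic in both cases. If $Y$ is the fixed set of an isometric involution, then $\mathsf H$ is the centralizer of that involution, and $Y$ is again algebraic.

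When $Y$ is algebraic, $\mathsf H$ and $\bH(\R)$ have the same identity component. By the polar decomposition of self-adjoint algebraic groups \cite{Mostow}, every element of $\bH(\R)$ is the product of an orthogonal element of $\bH(\R)$ and an element of $\exp(\mathfrak q)$. An element of $\mathsf K\cap\bH(\R)$ preserves $\mathfrak h\cap\mathfrak p=\mathfrak q$, and hence $Y$. It follows that
\begin{equation}\label{stabilizer}
\mathsf H=\mathsf G\cap\bH(\R).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{asymptotic}]
Let $\mathcal F$ be given by Proposition~\ref{nullcone}, with $k=\R$. As in the proof of Theorem~\ref{discrete}, it suffices to show that every common zero $\gamma\in\Gamma$ of $\mathcal F$ lies in $\mathsf H$.

Let $t\to0$ through positive values in Proposition~\ref{nullcone}(\ref{n2}). We obtain $h_\ell,h'_\ell$ in the identity component of $\mathsf H$ such that $h_\ell\gamma h'_\ell$ converges to some $h\in\mathsf G\cap\bH(\R)=\mathsf H$. The distance between $h_\ell^{-1}o\in Y$ and $\gamma h'_\ell h^{-1}o\in\gamma Y$ then tends to zero. By hypothesis, $\gamma Y$ meets $Y$. Since $\mathsf H$ is transitive on $Y$, the double coset $\mathsf H\gamma\mathsf H$ contains some $\kappa\in\mathsf K$.

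Every matrix in $\bH(\C)\kappa\bH(\C)$ preserves the Killing form, and so has determinant $\pm1$. The orthogonal matrix $\kappa$ has the least Hilbert--Schmidt norm among all complex matrices of determinant $\pm1$. By the Kempf--Ness theorem \cite{KN}, an orbit of a self-adjoint complex reductive group is Zariski closed if it contains a vector of least norm. Thus $\bH\gamma\bH=\bH\kappa\bH$ is closed. It meets $\bH$ by Proposition~\ref{nullcone}(\ref{n1}), so $\gamma\in\mathsf H$ by (\ref{stabilizer}).

Finally, suppose that $\Gamma$ is discrete and $\Lambda\backslash Y$ is compact, and let $d(Y,\gamma Y)=0$. There are then $\lambda_\ell,\lambda'_\ell\in\Lambda$, and points $y_\ell,y'_\ell$ in a compact subset of $Y$, such that $d(y_\ell,\lambda_\ell\gamma\lambda'_\ell y'_\ell)\to0$. Along a subsequence, $\lambda_\ell\gamma\lambda'_\ell$ is constant and the points $y_\ell,y'_\ell$ converge. Hence $\gamma Y$ meets $Y$.
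\end{proof}

\begin{example}
Let $\bH<\mathsf{SL}_n$ be the image of the irreducible representation of $\mathsf{SL}_2$. If $\Gamma<\mathsf{SL}_n(\R)$ is any discrete subgroup meeting $\bH(\R)$ in a cocompact lattice $\Lambda$, then $\Gamma\ast_\Lambda\Gamma$ is linear by Theorem~\ref{discrete}. For $n\geq4$, the corresponding hyperbolic plane is not the fixed set of an involution, so \cite[Thm.~1.7]{DT} does not apply.
\end{example}

\section{Doubling polycyclic groups and complex hyperbolic lattices}\label{nonlinear}

As in \cite[\S5]{DT}, we prove nonlinearity by forcing the two copies of a single element into a common unipotent group. In \cite{DT} this is done by a torus supplied by superrigidity. We use instead a variant of Jacobson's lemma on commutators.

\begin{lemma}\label{jacobson}
Let $X,Y_1,Y_2$ be complex $N\times N$ matrices such that $Z_i=[X,Y_i]$ commutes with $X$ for $i=1,2$. Then $\exp Z_1$ and $\exp Z_2$ generate a unipotent group.
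\end{lemma}

\begin{proof}
Let $\mathcal N$ be the space of matrices of the form $[X,Y]$ that commute with $X$. If $M$ commutes with $X$, then $M[X,Y]=[X,MY]$. So $\mathcal N$ is closed under products. Every element of $\mathcal N$ has trace zero, and hence so do all its powers. Thus $\mathcal N$ is an algebra of nilpotent matrices, and is strictly upper triangular in some basis.
\end{proof}

We use some standard facts about a virtually polycyclic group $\Gamma$; see \cite{Segal}. It embeds in some $\GL_n(\Z)$, and all its subgroups are separable. A subgroup has finite index if and only if it has the same Hirsch length $h(\Gamma)$.

The Zariski closure of a finitely generated unipotent group $\Delta<\GL_n(\C)$ has dimension at most $h(\Delta)$. If $\Delta<\GL_n(\Z)$, then equality holds, and every rational point of the closure has a positive power in $\Delta$.

More generally, in any complex representation of a virtually polycyclic group $\Delta$, the unipotent radical of the Zariski closure has dimension at most $h(\Delta)$. To see this, we may assume that the closure is connected. Its commutator subgroup is then the closure of the unipotent image of $[\Delta,\Delta]$, and the unipotent part of its abelianization has dimension at most the rank of $\Delta/[\Delta,\Delta]$.

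\begin{proof}[Proof of Theorem~\ref{polycyclic}]
Theorem~\ref{criterion} gives (\ref{p2})$\Rightarrow$(\ref{p1}).

Assume (\ref{p3}). Replace $\mathbf T$ by the identity component of the Zariski closure of $\mathbf T\cap\varphi(\Gamma')$, which changes $\varphi^{-1}(\mathbf T)$ only by finite index. Now $\mathbf T$ is a $\Q$-torus whose integer points are Zariski dense. A $\Q$-character of $\mathbf T$ takes only the values $\pm1$ on integer points, so it is trivial. Hence $\mathbf T$ is anisotropic. By Theorem~\ref{anisotropic}, the subgroup $\varphi^{-1}(\mathbf T)$ is detected in $\Gamma'$. By Lemma~\ref{commensurable}, $\Lambda$ is detected in $\Gamma$. This proves (\ref{p2}).

It remains to prove (\ref{p1})$\Rightarrow$(\ref{p3}). If $\Gamma$ is virtually abelian, then $\Lambda$ is commensurable with the kernel of a homomorphism from a finite-index subgroup to a free abelian group, and (\ref{p3}) holds with $\mathbf T$ trivial. Otherwise $\Gamma$ is not linear in positive characteristic, since a triangular polycyclic group in positive characteristic has finite commutator subgroup. The double is finitely generated, so it then embeds in some $\GL_N(\C)$. Let $\rho_1,\rho_2:\Gamma\to\GL_N(\C)$ be the restrictions of this embedding to the two factors.

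\smallskip
\noindent{\em Step 1: a rational model.} This step is a version of the construction of the algebraic hull \cite[Ch.~IV]{Rag}. Fix an embedding $\iota:\Gamma\to\GL_n(\Z)$. Choose a finite-index subgroup $\Gamma'$ whose image under $\rho_1\oplus\rho_2\oplus\iota$ has connected Zariski closure. Put $\Gamma''=[\Gamma',\Gamma']$ and $\Lambda'=\Lambda\cap\Gamma'$. Let $\alpha$ be the map from $\Gamma'$ onto its maximal free abelian quotient, realized as a group of unipotent integer matrices, and put $\pi=\iota\oplus\alpha$.

Let $\bG$ and $\widetilde\bG$ be the Zariski closures of the images of $\Gamma'$ under $\pi$ and $\rho_1\oplus\rho_2\oplus\pi$, respectively. Both are connected and solvable, and $\bG$ is defined over $\Q$. Let $\bU$ and $\widetilde\bU$ be their unipotent radicals. The $\rho_i$ extend to algebraic representations of $\widetilde\bG$.

For every subgroup $\Delta<\Gamma'$, we claim that
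\begin{equation}\label{hirsch}
\dim\big(\overline{\pi(\Delta)}\cap\bU\big)=h(\Delta).
\end{equation}
The upper bound was noted above. For the lower bound, $\overline{\pi(\Delta)}\cap\bU$ projects onto $\overline{\alpha(\Delta)}$, which has dimension $h(\Delta)-h(\Delta\cap\Gamma'')$. The kernel of this projection contains $\overline{\pi(\Delta\cap\Gamma'')}$, which has dimension $h(\Delta\cap\Gamma'')$. This proves (\ref{hirsch}).

In particular $\dim\widetilde\bU\leq h(\Gamma')=\dim\bU$, so the surjection $\widetilde\bU\to\bU$ is an isomorphism. We use it to identify the two Lie algebras, and denote both by $\mathfrak u$. The adjoint action of $\widetilde{\mathfrak g}$ on $\mathfrak u$ then factors through that of $\mathfrak g$.

Let $\bH=\overline{\pi(\Lambda')}$ and $\mathbf A=\bH\cap\bU$. By (\ref{hirsch}), $\Lambda'$ has finite index in $\pi^{-1}(\bH)$. The closure of $\Lambda'$ in $\widetilde\bG$ maps onto $\bH$, and by the Jordan decomposition its unipotent elements map onto $\mathbf A$. Since $\rho_1$ and $\rho_2$ agree on this closure, $d\rho_1$ and $d\rho_2$ agree on the Lie algebra $\mathfrak a$ of $\mathbf A$.

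\smallskip
\noindent{\em Step 2: finding a commutator.} We will show that $\mathfrak a$ is an ideal of $\mathfrak g$. Suppose not, and let $\mathfrak c\subsetneq\mathfrak a$ be the largest ideal of $\mathfrak g$ contained in $\mathfrak a$. It is defined over $\Q$. We claim that there are rational $X\in\mathfrak a$ and $Y\in\mathfrak g$ such that
\begin{equation}\label{bracket}
Z:=[X,Y]\notin\mathfrak a,\qquad [X,Z]\in\mathfrak c.
\end{equation}

To prove this we work modulo $\mathfrak c$, so that $\mathfrak a$ is nonzero and contains no nonzero ideal of $\mathfrak g$. Let $\mathfrak z_1\subset\mathfrak z_2\subset\cdots$ be the upper central series of $\mathfrak u$, and let $j$ be the least index with $\mathfrak a\cap\mathfrak z_j\neq0$.

If $j=1$, then $\mathfrak z_1$ is an ideal of $\mathfrak g$ while $\mathfrak a\cap\mathfrak z_1$ is not. So there are rational $X\in\mathfrak a\cap\mathfrak z_1$ and $Y\in\mathfrak g$ with $[X,Y]\in\mathfrak z_1\smallsetminus\mathfrak a$, and these satisfy (\ref{bracket}).

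If $j\geq2$, choose a nonzero rational $X\in\mathfrak a\cap\mathfrak z_j$. The operator $\operatorname{ad}X$ on $\mathfrak u$ is nilpotent and nonzero. So there is a rational $Y\in\mathfrak u$ with $Z=[X,Y]\neq0$ and $[X,Z]=0$. As $Z\in\mathfrak z_{j-1}$, we have $Z\notin\mathfrak a$. This proves the claim.

\smallskip
\noindent{\em Step 3: the contradiction.} The element $\exp Z$ is a rational point of $[\bG,\bG]=\overline{\pi(\Gamma'')}$. After multiplying $Y$ by a positive integer, we may assume that $\exp Z=\pi(z)$ with $z\in\Gamma''$. Since $Z\notin\mathfrak a$, no nonzero power of $z$ lies in $\Lambda$. By the normal form theorem, $\rho_1(z)$ and $\rho_2(z)$ generate a free group of rank two.

The image of $z$ in $\widetilde\bG$ lies in $\widetilde\bU$, so $\rho_i(z)=\exp d\rho_i(Z)$. If $\widetilde Y\in\widetilde{\mathfrak g}$ is a lift of $Y$, then
\[
d\rho_i(Z)=[d\rho_i(X),d\rho_i(\widetilde Y)],\qquad d\rho_1(X)=d\rho_2(X).
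\]
The unipotent group $\mathbf C=\exp d\rho_1(\mathfrak c)=\exp d\rho_2(\mathfrak c)$ is normalized by both $\rho_1(\widetilde\bG)$ and $\rho_2(\widetilde\bG)$. Let $\mathbf L$ be its normalizer in $\GL_N(\C)$, and view $\mathbf L/\mathbf C$ as a linear algebraic group. By (\ref{bracket}), Lemma~\ref{jacobson} applies in $\mathbf L/\mathbf C$. Thus $\langle\rho_1(z),\rho_2(z)\rangle$ is unipotent modulo $\mathbf C$, and hence solvable. This is a contradiction.

\smallskip
We conclude that $\mathbf A$ is normal in $\bG$. Choose a faithful $\Q$-representation of $\bG/\mathbf A$. The image of $\bG(\Z)$ preserves a lattice, so we obtain a homomorphism $\varphi:\Gamma'\to\GL_m(\Z)$. The image $\mathbf T$ of $\bH^\circ$ is a torus, and $\varphi^{-1}(\mathbf T)=\pi^{-1}(\bH^\circ)$ is commensurable with $\Lambda$.
\end{proof}

\begin{remark}\label{nilpotent}
If $\Gamma$ is finitely generated nilpotent and $\Gamma\ast_\Lambda\Gamma$ is linear, then $\Lambda$ is commensurable with a normal subgroup of a finite-index subgroup of $\Gamma$. Indeed, in Theorem~\ref{polycyclic}(\ref{p3}) we may shrink $\Gamma'$ so that $\varphi(\Gamma')$ has connected Zariski closure. Semisimple elements of a connected nilpotent algebraic group are central, so $\varphi^{-1}(\mathbf T)$ is normal in $\Gamma'$.
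\end{remark}

\begin{proof}[Proof of Theorem~\ref{complex}]
The subspace $Y$ has no Euclidean factor, so it is algebraic. By (\ref{stabilizer}), $\Lambda$ is the intersection of the finitely generated linear group $\Gamma$ with an algebraic subgroup. It is therefore separable \cite{Ber,Long}, and the double is residually finite \cite[Prop.~1]{Bau}. If $\Lambda\backslash Y$ is compact, then the double is linear by Theorem~\ref{asymptotic}.

Suppose that $\Lambda\backslash Y$ is not compact. Then some element of $\Lambda$ acts on $Y$ as a parabolic isometry, with fixed point $\xi\in\partial Y$. This element is also parabolic on the ambient space, since a fixed point there would project to a fixed point in $Y$. So $\xi$ is a cusp point of $\Gamma$. Let $\mathsf N\cong\C^{n-1}\times\R$ be the Heisenberg group of unipotent isometries fixing $\xi$. Then $P=\Gamma\cap\mathsf N$ is a lattice in $\mathsf N$ and has finite index in the stabilizer of $\xi$ in $\Gamma$ \cite{GR}. In particular, there is a nontrivial $x\in P\cap\Lambda$.

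The group $\mathsf N$ acts simply transitively on the complement of $\xi$ in the boundary. In suitable Heisenberg coordinates \cite[Ch.~4]{Gold}, the set $\partial Y\smallsetminus\{\xi\}$ is the subgroup $\R^{d-1}\times\{0\}$, where $d=\dim Y$. Thus $P\cap\Lambda$ lies in this subgroup, which meets the center $\{0\}\times\R$ trivially. As $P$ is Zariski dense in $\mathsf N$ and $x$ is not central, there is $y\in P$ such that $z=[x,y]$ is nontrivial. The element $z$ is central, so no nonzero power of $z$ lies in $\Lambda$.

If $\Gamma\ast_\Lambda\Gamma$ were linear, then so would be its subgroup $P\ast_{P\cap\Lambda}P$. By Remark~\ref{nilpotent}, $P\cap\Lambda$ would be commensurable with a normal subgroup $\Delta$ of a finite-index subgroup $P'<P$. Choose $m\geq1$ with $x^m\in\Delta$ and $y^m\in P'$. Then $z^{m^2}=[x^m,y^m]\in\Delta$, so some nonzero power of $z$ lies in $\Lambda$. This contradiction completes the proof.
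\end{proof}

\end{document}
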